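# The Cut-Set Bound Is Tight for Multi-Way Relaying of Correlated Sources over Every Finite Abelian Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ong, Lechner, Johnson and Kellett found the minimum source-channel rate of the three-user finite-field multi-way relay channel for three special classes of sources and channels. We prove that their formula holds for all sources, all noise laws and any number of users. The result extends to arbitrary memoryless downlinks and to uplinks over any finite abelian group, with an exponential strong converse. We also determine the groups for which users never need to adapt to their received signals: they are exactly the groups of squarefree exponent. Finally, we show that separate source and channel coding can lose an unbounded factor.

## 1. Model and earlier work

### 1.1 Model

There are $L\ge2$ users and one relay, node $0$. A memoryless source emits tuples $W=(W_1,\dots,W_L)$ over finite alphabets. User $i$ holds $m$ samples $\mathbf W_i$, and every user must recover $\mathbf W=(\mathbf W_1,\dots,\mathbf W_L)$. Logarithms are to base 2. We write $P_W$ for the law of $\mathbf W$ and put
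$$h_i=H(W\mid W_i).$$

The uplink and downlink operate simultaneously and have independent noise. All alphabets are finite.

* **Uplink.** The users' inputs lie in a finite abelian group $G$. The relay receives $Y_0\sim V(\cdot\mid S)$, where $S=X_1+\dots+X_L$. Here $V$ is any memoryless channel whose capacity $C_0>0$ is attained by the uniform input. The main example is $Y_0=S+N_0$, for which $C_0=\log|G|-H(N_0)$.
* **Downlink.** This is any memoryless broadcast channel $Q(y_1,\dots,y_L\mid x_0)$ whose marginals $Q_i$ have positive capacity. Write $I_i(P)=I(X_0;Y_i)$ when $X_0\sim P$.

An $(m,n)$ code uses the channel $n$ times. Each relay input is a function of the relay's earlier outputs. Each input of user $i$ is a function of $\mathbf W_i$ and that user's earlier outputs. A user *adapts* if its inputs depend on its outputs. An error occurs if any user fails to recover $\mathbf W$.

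As in [1], $\kappa^*$ is the infimum of the ratios $n/m$ at which arbitrarily small error probability is possible. Let $\kappa^*_{\rm na}$ be the same infimum when no user adapts. We may take $m\to\infty$ in these definitions: at a given ratio there are finitely many codes with bounded $m$, and a zero-error code can be repeated.

The cut-set value is
$$\Phi=\min\Big\{\kappa\ge0:\ \text{for some }P,\ \ h_i\le\kappa\min\{C_0,I_i(P)\}\ \text{ for all }i\Big\}.\tag{1}$$

In the *finite-field model*, $G$ is a finite field, $Y_0=S+N_0$ and $Y_i=X_0+N_i$. The uniform $P$ is then optimal, so
$$\Phi=\max_{1\le i\le L}\frac{h_i}{C_i},\qquad C_i=\log|G|-\max\{H(N_0),H(N_i)\}.\tag{2}$$

### 1.2 Best previously known results

For the finite-field model, the bound $\kappa^*\ge\Phi$ is known [1, 3]. To my knowledge, equality had been proved in the following cases.

* Ong, Lechner, Johnson and Kellett [1] treat $L=3$ under any one of three hypotheses: almost-balanced conditional mutual information; skewed conditional entropies on a symmetrical channel; or common information equal to mutual information.
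* Ong, Timo and Johnson [2] and Ong and Timo [3] treat balanced sources for general $L$. The best general upper bound [3] is
$$\kappa^*\le\min_{r}\max_i\frac1{C_i}\sum_{j\ne i}r_j,\tag{3}$$
where $r\ge0$ satisfies $\sum_{j\in J}r_j\ge H(W_J\mid W_{J^c})$ for every proper subset $J$ of users. They identify a class of sources for which (3) equals $\Phi$, and show that it does not always do so.
* Ong, Johnson and Kellett treat independent sources [4]. They also treat independent messages each known to at most two users, with an arbitrary downlink [5].
* The noiseless case follows from the work of Mohajer, Tian and Diggavi on deterministic networks [6].

The different problem with orthogonal uplinks is solved in [7].

The schemes in [1–5] rely on capacity-achieving linear codes. Over groups such as $\mathbb Z_4$, group codes need not achieve capacity [8, 9], so these schemes do not carry over, even for two independent messages.

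## 2. New results

**Theorem 1.** For every $L$, every source, every finite abelian group and every channel as in §1.1,
$$\kappa^*=\Phi.$$
More precisely:

**(a)** If $\kappa>\Phi$, there is $c>0$ such that, for all large $m$, some $(m,\lfloor\kappa m\rfloor)$ code has error probability at most $2^{-cm}$. At most one user adapts. If $G$ has squarefree exponent, no user adapts.

**(b)** If $0<\kappa<\Phi$, there is $c>0$ such that, for all large $m$, every $(m,\lfloor\kappa m\rfloor)$ code succeeds with probability at most $2^{-cm}$.

The additive group of a finite field has prime exponent. Hence the problem left open in [1–3] has a complete solution.

**Corollary 2.** In the finite-field model, for all sources, all non-uniform noise laws and all $L$,
$$\kappa^*=\kappa^*_{\rm na}=\max_i\frac{H(W_1,\dots,W_L\mid W_i)}{\log|G|-\max\{H(N_0),H(N_i)\}}.$$

In particular, the main theorem of [1] holds with none of its three hypotheses.

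The condition on $G$ in Theorem 1(a) is sharp.

**Theorem 3.** Fix $L\ge2$ and a nontrivial finite abelian group $G$. Then $\kappa^*_{\rm na}=\kappa^*$ for all sources and channels over $G$ if and only if $G$ has squarefree exponent. Otherwise, equality fails on a channel with the same additive noise law on every link.

For example, adaptation strictly increases the rate at which two users can exchange independent bits through a relay over $\mathbb Z_4$. In contrast, adaptation is useless on modulo-additive two-way channels without a relay [10].

The question whether source-channel separation can be suboptimal is raised in [1, §VI-B]. Proposition 6 in §6 shows that it can lose an unbounded factor, for a notion of separation that includes the schemes of [1–3].

**Method.** Earlier schemes deliver a fixed compressed message from each user, which leads to (3). We instead let the relay decode sums of random functions of the sources. These sums form a hash of the entire source tuple, which each user decodes with its own side information.

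For general groups, we transmit a sliding window of the digits of an integer sum. The relay first decodes only the lowest digit of the window. Feedback lets the users advance the window, so the relay eventually learns the other digits and can cancel their interference.

Decoding sums with linear codes is due to Körner and Marton [11] and Nazer and Gastpar [12]. Joint decoding on the downlink follows Tuncel [13]. Singling out the user with the largest demand appears in [5].

## 3. Achievability: proof of Theorem 1(a)

### 3.1 Rates

Fix $\kappa'$ with $\Phi<\kappa'<\kappa$. Take a law $P$ attaining (1) and mix in a small amount of the uniform law. Writing $I_i=I_i(P)$, we obtain
$$h_i<\kappa'\min\{C_0,I_i\}\quad\text{for all }i.$$

Relabel the users so that $h_1=\max_i h_i$. Since $h_1=\sum_{j\ge2}H(W_j\mid W_1,\dots,W_{j-1})$, we can choose $R_2,\dots,R_L>0$ with
$$\kappa'R_j>H(W_j\mid W_1,\dots,W_{j-1}),\qquad R:=\sum_{j\ge2}R_j<\min\{C_0,I_1\}.$$

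For a nonempty set $J$ of users, put $R(J)=R$ if $1\in J$, and $R(J)=\sum_{j\in J}R_j$ otherwise. Then
$$H(W_J\mid W_{J^c})<\kappa'\min\{R(J),I_i\}\qquad\text{whenever }i\notin J.\tag{4}$$

Indeed, the left side is at most $h_i$, and we have $h_i<\kappa'I_i$ and $h_i\le h_1<\kappa'R$. If $1\notin J$, the chain rule also gives
$$H(W_J\mid W_{J^c})\le\sum_{j\in J}H(W_j\mid W_1,\dots,W_{j-1})<\kappa'R(J).$$

### 3.2 Layers of the uplink

Choose subgroups $G=G_0\supset G_1\supset\dots\supset G_r=\{0\}$ with prime indices $p_\ell=|G_{\ell-1}/G_\ell|$. Choose $g_\ell\in G_{\ell-1}\setminus G_\ell$ whose order is a power of $p_\ell$. The $p_\ell$-primary component of any element of $G_{\ell-1}\setminus G_\ell$ will do.

Let $e\ge1$ be the least integer with $p_\ell^e g_\ell=0$ for all $\ell$. If $G$ has squarefree exponent, then $e=1$. A bar over a layer-$\ell$ quantity denotes reduction modulo $p_\ell$.

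Let $Z_1,\dots,Z_r$ be independent, with $Z_\ell$ uniform on $\mathbb Z/p_\ell^e$. By downward induction, $\sum_{\ell'>\ell}Z_{\ell'}g_{\ell'}$ is uniform on $G_\ell$. In particular, $S=\sum_\ell Z_\ell g_\ell$ is uniform on $G$. Let $Y_0\sim V(\cdot\mid S)$ and define
$$c_\ell=I(\bar Z_\ell;\,Y_0,Z_{<\ell}).$$

Given $Z_1,\dots,Z_\ell$, the variable $S$ is uniform on a coset of $G_\ell$. This coset depends only on $Z_{<\ell}$ and $\bar Z_\ell$, because $p_\ell g_\ell\in G_\ell$. Hence $c_\ell=I(Z_\ell;Y_0\mid Z_{<\ell})$, and
$$\sum_\ell c_\ell=I(S;Y_0)=C_0.\tag{5}$$

### 3.3 The hash

Put $d_\ell=2e^{\ell-1}$ and $d=d_r$. Fix an integer $B$ with $\kappa'(B+d-1)/B<\kappa$. We use blocks $t=0,\dots,B+d-2$, each of length $\nu=\lceil\kappa'm/B\rceil$. For large $m$ they fit into $\lfloor\kappa m\rfloor$ channel uses. Call the last $B$ blocks, those with $t\ge d-1$, *full*.

Set
$$k_{\ell j}=\left\lfloor\frac{\nu R_jc_\ell}{C_0\log p_\ell}\right\rfloor,\qquad k_\ell=\sum_{j\ge2}k_{\ell j}.$$
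Layer $\ell$ has $k_\ell$ coordinates, of which $k_{\ell j}$ are assigned to user $j\ge2$. By (5),
$$k_\ell\log p_\ell\le\frac{\nu Rc_\ell}{C_0},\qquad \sum_\ell k_{\ell j}\log p_\ell\ge\nu R_j-\log|G|.\tag{6}$$

A *stream* is a triple $(\ell,u,\rho)$, where $u$ is a coordinate of layer $\ell$ and $0\le\rho<d_\ell$. Consider a stream whose coordinate is assigned to user $j$, and write $p=p_\ell$ and $K=B+d$. Independently for each stream, draw two independent uniformly random functions
$$a:\mathcal W_1^m\to\{0,\dots,p^K-1\},\qquad b:\mathcal W_j^m\to\{0,\dots,p^K-1\}.$$

The *value* of the stream at a source realization $w$ is the integer
$$s(w)=a(w_1)+b(w_j).$$
**When $e=1$, we instead add the base-$p$ digits modulo $p$, without carries.**

For $t=\rho+vd_\ell$ with $v\ge0$, define coordinate $u$ of the vectors $U_{\ell,t}(w)$ and $T_{\ell,t}(w)$ by
$$(U_{\ell,t})_u=\lfloor s/p^v\rfloor\bmod p^e,\qquad (T_{\ell,t})_u=\lfloor s/p^v\rfloor\bmod p.$$
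Thus $T_{\ell,t}=\bar U_{\ell,t}$ consists of single digits, and $U_{\ell,t}$ consists of windows of $e$ digits. Regarding digits as integers in $\{0,\dots,p_\ell-1\}$,
$$U_{\ell,t}=\sum_{q=0}^{e-1}p_\ell^{\,q}\,T_{\ell,\,t+qd_\ell}.\tag{7}$$

In block $t$ the relay will broadcast
$$M_t(w)=\big(T_{\ell,\,t-d_\ell+1}(w)\big)_{\ell:\ t\ge d_\ell-1}.$$
By (5) and (6), $M_t$ takes at most $2^{\nu R}$ values.

**Lemma 4.** Suppose $w$ and $w'$ differ exactly in the components indexed by $J\ne\emptyset$. Over the full blocks, the events $\{M_t(w)=M_t(w')\}$ are independent. Each has probability at most $|G|^L2^{-\nu R(J)}$.

*Proof.* Consider a stream assigned to $j$. If $J\cap\{1,j\}=\emptyset$, then $s(w)=s(w')$. Otherwise, $a$ or $b$ is evaluated at two distinct arguments, so $s(w)$ and $s(w')$ are independent and uniform modulo $p^K$. Their first $K$ digits therefore agree independently, each with probability $1/p$.

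Different streams are independent. Only digits with $v<K$ occur in the messages $M_t$, and each occurs in at most one message. This proves independence.

In a full block, the collision probability is the product of $\prod_\ell p_\ell^{-k_{\ell j}}$ over all $j\ge2$ with $J\cap\{1,j\}\neq\emptyset$. By (6), each factor is at most $|G|2^{-\nu R_j}$. ∎

### 3.4 Splitting a window between two users

Users $1$ and $j$ must produce shares whose sum is $(U_{\ell,t})_u$.

If $e=1$, their shares are the digits in position $v$ of $a(\mathbf W_1)$ and $b(\mathbf W_j)$. No feedback is needed.

If $e\ge2$, write $a,b,s$ for the values at the actual source, and let $\sigma=s\bmod p^v$. Then
$$\left\lceil\frac{a-\sigma}{p^v}\right\rceil+\left\lfloor\frac b{p^v}\right\rfloor=\left\lfloor\frac s{p^v}\right\rfloor.\tag{8}$$
This holds because $\lceil x\rceil+\lfloor y\rfloor=x+y$ whenever $x+y$ is an integer. (A similar truncation of two-party shares is used in secure computation [14].)

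The two terms on the left of (8), reduced modulo $p^e$, are the shares. User $j$ needs only its source. User 1 also needs digits $0,\dots,v-1$ of $s$.

All other users take share $0$ in this coordinate. We obtain share vectors $U^{(i)}_{\ell,t}$ with $\sum_iU^{(i)}_{\ell,t}=U_{\ell,t}(\mathbf W)$.

### 3.5 The code

Fix a small $\delta>0$. For finite random variables $(\xi,\eta)$, say that length-$\nu$ sequences $(x,y)$ *pass the $(\xi;\eta)$ test* if
$$P_{\xi\eta}^{\nu}(x,y)>2^{\nu(I(\xi;\eta)-\delta)}P_\xi^\nu(x)P_\eta^\nu(y).$$
We use two facts.

* **(T1)** A pair drawn from $P_{\xi\eta}^\nu$ fails with exponentially small probability, by Hoeffding's inequality.
* **(T2)** For each fixed $y$, a sequence drawn from $P_\xi^\nu$ passes with probability at most $2^{-\nu(I(\xi;\eta)-\delta)}$. This follows by summing the defining inequality over the $x$ that pass.

For each block $t$, draw the following objects, all independently:

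* uniform matrices $A_{\ell,t}\in(\mathbb Z/p_\ell^e)^{k_\ell\times\nu}$;
* uniform dithers $D_{\ell,t}\in(\mathbb Z/p_\ell^e)^\nu$;
* a codeword $x_t(\mu)\sim P^\nu$ for each possible value $\mu$ of $M_t$.

In the description below, nodes use their own estimates of any previously decoded quantities.

**Uplink transmission.** In block $t$, user $i$ sends
$$\sum_\ell\big(U^{(i)}_{\ell,t}A_{\ell,t}+\mathbf 1_{\{i=1\}}D_{\ell,t}\big)g_\ell\ \in G^\nu.$$
This is well defined because $p_\ell^eg_\ell=0$. When the shares are correct, the inputs add up to
$$\sum_\ell Z_{\ell,t}\,g_\ell,\qquad Z_{\ell,t}:=U_{\ell,t}A_{\ell,t}+D_{\ell,t}.$$

**Relay decoding.** The relay decodes $T_{\ell,t}$ at the end of block $t+d_\ell-2$, if that block exists. At the end of each block it treats the layers in increasing order.

Let $Y_0[t]$ be its output in block $t$. It looks for the unique $T'\in\mathbb F_{p_\ell}^{k_\ell}$ such that
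$$T'\bar A_{\ell,t}+\bar D_{\ell,t}\quad\text{and}\quad\big(Y_0[t],Z_{1,t},\dots,Z_{\ell-1,t}\big)$$
pass the $(\bar Z_\ell;\,Y_0,Z_{<\ell})$ test.

The lower layers are available in time. By (7), for $\ell'<\ell$ the last digit vector needed to compute $Z_{\ell',t}$ is $T_{\ell',\,t+(e-1)d_{\ell'}}$. It is decoded at the end of block
$$t+ed_{\ell'}-2\le t+d_\ell-2.$$

**Downlink transmission.** In block $t$ the relay sends $x_t(M_t)$. Every component of $M_t$ was decoded at the end of block $t-1$.

**Feedback.** At the end of block $t$, user 1 decodes $M_t$ as the unique $\mu$ for which $(x_t(\mu),Y_1[t])$ passes the $(X_0;Y_1)$ test. Before block $t$ it therefore has $T_{\ell,t'}$ for all $t'\le t-d_\ell$. These include all the digits needed in (8).

**Final decoding.** Let $\mathcal T$ be the set of $w$ of positive probability such that
$$P_W(w_J\mid w_{J^c})\ge2^{-m(H(W_J\mid W_{J^c})+\delta)}\quad\text{for all }J.$$
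User $i$ outputs the unique $w'\in\mathcal T$ with $w'_i=\mathbf W_i$ such that $(x_t(M_t(w')),Y_i[t])$ passes the $(X_0;Y_i)$ test in every full block.

Any decoder that finds no unique candidate outputs a default value.

### 3.6 Error analysis

Consider the genie-aided system in which every use of an earlier estimate is replaced by the true value. Run it and the real system with the same source, code and channel randomness. They coincide until the first wrong estimate.

The number of decoding steps does not depend on $m$. It therefore suffices to show that each step of the genie-aided system has exponentially small error probability, averaged over the code.

**Relay.** Condition on the source and the hash functions. Because of the dithers, $Z_{1,t},\dots,Z_{r,t}$ are independent and uniform, and are independent of the matrices. Thus $(Z_{1,t},\dots,Z_{r,t},Y_0[t])$ has i.i.d. coordinates with the law of §3.2, and is independent of $A_{\ell,t}$. The true candidate is covered by (T1).

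For $T'\ne T_{\ell,t}$, the vector
$$T'\bar A_{\ell,t}+\bar D_{\ell,t}=\bar Z_{\ell,t}+(T'-T_{\ell,t})\bar A_{\ell,t}$$
is uniform on $\mathbb F_{p_\ell}^\nu$ and independent of $(Y_0[t],Z_{1,t},\dots,Z_{\ell-1,t})$. By (T2) and (6), some wrong candidate passes with probability at most
$$2^{-\nu(c_\ell(1-R/C_0)-\delta)}.$$
This is exponentially small if $c_\ell>0$ and $\delta$ is small. If $c_\ell=0$, then $k_\ell=0$ and there is nothing to decode.

**Feedback.** The true message is covered by (T1). By (T2), some wrong message passes with probability at most $2^{-\nu(I_1-R-\delta)}$.

**Final decoding.** Except with exponentially small probability, $\mathbf W$ lies in $\mathcal T$ and passes all $B$ tests. Condition on $\mathbf W=w$. Consider a candidate $w'$ that differs from $w$ exactly on a nonempty set $J$ with $i\notin J$.

Given the hash functions, the pairs consisting of the block-$t$ codebook and $Y_i[t]$ are independent across $t$. If $M_t(w')\ne M_t(w)$, then $x_t(M_t(w'))$ is independent of $Y_i[t]$. By (T2), the conditional probability that $w'$ passes every test is at most
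$$\prod_{t\text{ full}}\Big(\mathbf 1\{M_t(w')=M_t(w)\}+2^{-\nu(I_i-\delta)}\Big).$$
By Lemma 4, for small $\delta$ its expectation is at most
$$\Big(|G|^L2^{-\nu R(J)}+2^{-\nu(I_i-\delta)}\Big)^B\le(|G|^L+1)^B\,2^{-\kappa'm(\min\{R(J),I_i\}-\delta)}.$$

The set $\mathcal T$ contains at most $2^{m(H(W_J\mid W_{J^c})+\delta)}$ such candidates. By (4), the union bound over $w'$, $J$ and $i$ is exponentially small when $\delta$ is small enough.

Some realization of the random code therefore has exponentially small error probability. Only user 1 adapts, and when $e=1$ no user does. ∎

## 4. Strong converse: proof of Theorem 1(b)

We use the standard change-of-measure method, splitting according to the type of the relay's input sequence.

Let $0<\kappa<\Phi$ and $n=\lfloor\kappa m\rfloor$. By (1) and compactness, there is $\delta>0$ such that every $P$ admits a user $i$ with
$$\kappa\min\{C_0,I_i(P)\}\le h_i-4\delta.\tag{9}$$

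Fix a code, a type $P$ and such a user $i$. Let $E_P$ be the event that the relay's input sequence has type $P$. Select a link $\Gamma$, with inputs $\xi_\tau$ and outputs $\eta_\tau$, and an output law $q_0$, as follows.

* If $C_0\le I_i(P)$, take the uplink $\Gamma=V$, and let $q_0$ be its capacity-achieving output law.
* Otherwise take $\Gamma=Q_i$, and let $q_0$ be its output law under input $P$.

In both cases, on $E_P$,
$$\sum_{\tau=1}^n\mathrm{KL}\big(\Gamma(\cdot\mid\xi_\tau)\,\|\,q_0\big)\le n\min\{C_0,I_i(P)\}.\tag{10}$$

Choose $\theta\in(0,1)$ with $-\kappa\log(1-\theta)\le\delta$. Let $q$ be the mixture of $q_0$ and the uniform law with weights $1-\theta$ and $\theta$. Put
$$\Lambda=\sum_{\tau=1}^n\log\frac{\Gamma(\eta_\tau\mid\xi_\tau)}{q(\eta_\tau)}.$$

The quantity $\Lambda-\sum_\tau\mathrm{KL}(\Gamma(\cdot\mid\xi_\tau)\|q)$ is a sum of martingale differences, bounded uniformly in the code and in $P$. By (9), (10) and the Azuma–Hoeffding inequality, outside an event of uniformly exponentially small probability, $E_P$ implies
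$$\Lambda\le m(h_i-2\delta),\qquad P_W(\mathbf W\mid\mathbf W_i)\le2^{-m(h_i-\delta)}.\tag{11}$$

Define a second law $\mathbb P'$ by running the same code but drawing each $\eta_\tau$ from $q$, independently of the source and the past. In the downlink case, draw the other users' outputs from their conditional law under $Q$ given $(X_0,Y_i)$, chosen arbitrarily where it is undefined. Every outcome of positive original probability satisfies $\mathbb P=2^\Lambda\mathbb P'$.

Under $\mathbb P'$, the output sequence of user $i$ is independent of $\mathbf W$. Given that sequence and $\mathbf W_i$, the user makes a single guess. Hence
$$\mathbb P\big(\text{user }i\text{ is correct and (11) holds}\big)\le2^{m(h_i-2\delta)}\,2^{-m(h_i-\delta)}=2^{-\delta m}.$$

Summing over the polynomially many types $P$ completes the proof. ∎

## 5. When adaptation is necessary: proof of Theorem 3

Theorem 1 gives the "if" direction. For the other direction we need an entropy bound for sums of dilates. Bounds of this kind are known; see [15] and [16, Lemma A.3]. We include a short proof in the style of [15]. The letters $A,B,Z$ are reused with new meanings in this section.

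**Lemma 5.** Let $A,B$ be independent random elements of a finite abelian group, and put $\Delta=H(A+B)-\min\{H(A),H(B)\}$. For every integer $k\ge0$,
$$H(A+kB)\le H(A)+3k\Delta.$$

*Proof.* Let $A'$ be an independent copy of $A$. The pair $(A+B,A'+B)$ determines $A-A'$, and its entropy given $(A,A')$ is $H(B)$. Thus
$$H(A-A')+H(B)\le H(A+B,A'+B)\le2H(A+B),$$
which gives $H(A-A')\le H(A)+2\Delta$.

By data processing, $I(A';A+kB-A')\le I(A';A-A')$. Therefore
$$H(A+kB-A')\le H(A+kB)+2\Delta.$$

Finally, $A+(k+1)B=(A+kB-A')+(A'+B)$, so
$$\begin{aligned}
H(A+(k+1)B)-H(A)&=I(B;A+(k+1)B)\\
&\le I(B;\,A+kB-A',\,A'+B)\\
&\le H(A+kB-A')+H(A'+B)-2H(A)\\
&\le H(A+kB)-H(A)+3\Delta.
\end{aligned}$$
The lemma follows by induction on $k$. ∎

### The example

Suppose the exponent of $G$ is not squarefree. Then $G$ has an element $x$ of order $p^2$ for some prime $p$. Put $g=px$, so that
$$g\ne0,\qquad g\in pG,\qquad pg=0.$$

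Let every link have independent additive noise equal to $0$ with probability $3/4$ and to $g$ with probability $1/4$. Write $\beta\in(0,1)$ for the noise entropy, and put $C=\log|G|-\beta$.

Let $W_1,W_2$ be independent uniform bits, and let $W_j=W_2$ for $j\ge3$. Every $h_i$ equals 1, so Theorem 1 gives $\kappa^*=1/C$.

Assume, for a contradiction, that $\kappa^*_{\rm na}=1/C$. Then there are non-adaptive codes with $n\to\infty$, $m=nC+o(n)$ and vanishing error probability.

Let $A\in G^n$ be the codeword of user 1, and let $B$ be the sum of the other users' codewords. They are functions of $\mathbf W_1$ and $\mathbf W_2$ respectively, and so are independent. Put $S=A+B$. Let $Y=S+N$ be the relay's output sequence, and let $Z$ be user 1's output sequence. Since no user adapts,
$$\mathbf W\to S\to Y\to Z\ \text{ is a Markov chain},\qquad I(S;Y)\le nC,\qquad I(Y;Z)\le nC.\tag{12}$$

### Step 1: $A+pB$ has almost full entropy

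Fano's inequality gives
$$I(\mathbf W_2;Z\mid\mathbf W_1)\ge nC-o(n).\tag{13}$$
The left side is at most $I(\mathbf W_2;Y\mid\mathbf W_1)=H(B+N)-n\beta$. Together with the same argument for user 2, this gives
$$H(A+N),\ H(B+N)\ge n\log|G|-o(n).\tag{14}$$
In particular,
$$H(A),\ H(B)\ge nC-o(n).\tag{15}$$

Let $\varphi$ be a homomorphism on $G$ with $\varphi(g)=0$, applied coordinatewise. Then $\varphi(A)=\varphi(A+N)$, so (14) yields
$$H(\varphi(A))\ge H(A+N)-n\log|\ker\varphi|\ge n\log|\varphi(G)|-o(n).$$
The same holds for $B$. Both the quotient map $G\to G/pG$ and multiplication by $p$ send $g$ to $0$.

Now $A+pB$ determines $A\bmod pG$, and $H(A+pB\mid A)=H(pB)$. Hence
$$H(A+pB)\ge H(A\bmod pG)+H(pB)\ge n\log|G|-o(n).\tag{16}$$

### Step 2: the relay's output almost determines $S$

By (12) and (13), $I(S;Z)\ge nC-o(n)$. Therefore
$$\begin{aligned}
I(S;Y\mid Z)&=I(S;Y)-I(S;Z)=o(n),\\
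I(Y;Z\mid S)&=I(Y;Z)-I(S;Z)=o(n).
\end{aligned}$$

For $1\le\tau\le n$, put $F_\tau=(Z,S^{\tau-1},Y^{\tau-1})$ and
$$\varepsilon_\tau=I(S_\tau;Y_\tau\mid F_\tau)+I(Y_\tau;F_\tau\mid S_\tau).$$
The first term is at most $I(S;Y_\tau\mid Z,Y^{\tau-1})$. The second is at most $\beta-H(Y_\tau\mid Z,S,Y^{\tau-1})$. Summing,
$$\sum_\tau\varepsilon_\tau\le I(S;Y\mid Z)+I(Y;Z\mid S)=o(n).$$

Let $\mu$ be the conditional law of $Y_\tau$ given $(F_\tau,S_\tau)$, and let $\mu'$ be its conditional law given $F_\tau$. Pinsker's inequality and the triangle inequality give
$$\varepsilon_\tau=\mathbb E\big[\mathrm{KL}(\mu\|\mu')+\mathrm{KL}(\mu\|V(\cdot\mid S_\tau))\big]\ge\mathbb E\big[\mathrm{TV}(\mu',V(\cdot\mid S_\tau))^2\big].$$

Distinct rows of $V$ have total variation distance at least $1/2$, since $V(s\mid s)=3/4$ and $V(s\mid s')\le1/4$ for $s'\ne s$. Estimate $S_\tau$ from $F_\tau$ by choosing the row nearest to $\mu'$. An error forces $\mathrm{TV}(\mu',V(\cdot\mid S_\tau))\ge1/4$, so it has probability at most $16\varepsilon_\tau$.

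Fano's inequality and concavity of the binary entropy now give
$$H(S\mid Y)=H(S\mid Y,Z)\le\sum_\tau H(S_\tau\mid F_\tau)=o(n).$$
Consequently,
$$H(A+B)=I(S;Y)+H(S\mid Y)\le nC+o(n).\tag{17}$$

### Step 3: contradiction

By (15) and (17), the quantity $\Delta$ in Lemma 5 is $o(n)$. Since $H(A)\le H(A+B)$, the lemma gives
$$H(A+pB)\le nC+o(n)=n(\log|G|-\beta)+o(n).$$
This contradicts (16), because $\beta>0$. Hence $\kappa^*_{\rm na}>\kappa^*$. ∎

## 6. Separation is suboptimal

Consider the three-user finite-field model of [1]. Say that $\kappa$ is *achievable by separation* if there are rates $r_J$, one for each nonempty set $J$ of users, and source codes with $m\to\infty$, such that:

1. For each $J$ there is a message $M_J$ with at most $2^{mr_J}$ values. Every member of $J$ can compute it from its own source with probability tending to 1.
2. Each user recovers $\mathbf W$ from its own source and all the messages, with probability tending to 1.
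3. The rates satisfy $\sum_{J\not\ni i}r_J\le\kappa C_i$ for every $i$.

Condition 3 is the capacity constraint for delivering independent messages at these rates [5]. The definition covers the Slepian–Wolf schemes of [1–3] and the common-part scheme of [1]. Let $\kappa_{\rm sep}$ be the infimum of such $\kappa$.

**Proposition 6.** The ratio $\kappa_{\rm sep}/\kappa^*$ is unbounded over three-user binary instances. On any fixed channel with $C_1=C_2=C_3$, its supremum over binary sources is at least $3/2$.

*Proof.* Let $W_2$ be a uniform bit. Let $W_3$ be $W_2$ plus an independent noise bit of entropy $\eta\in(0,1)$. Let $W_1$ be a nonconstant bit independent of both.

We use the Gács–Körner theorem [17]: if a pair $(\xi,\zeta)$ has a strictly positive joint law, and $f_m(\xi^m)=f'_m(\zeta^m)$ with probability tending to 1 on i.i.d. samples, then $H(f_m(\xi^m))=o(m)$.

Every pair of our sources has a strictly positive law, so $H(M_J)=o(m)$ whenever $|J|\ge2$. Fano's inequality then gives $r_1\ge H(W_1)$ and $r_2+r_3\ge1+\eta$. If $C_2=C_3$, adding condition 3 for users 2 and 3 yields
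$$\kappa_{\rm sep}\ge\frac{2H(W_1)+1+\eta}{2C_2}.$$
On the other hand, $h_1=1+\eta$ and $h_2=h_3=H(W_1)+\eta$, and Corollary 2 gives $\kappa^*$.

First take $H(W_1)=\eta$, and a binary channel with $C_1=1$ and $C_2=C_3=\eta$. Then $\kappa^*=2$, so
$$\frac{\kappa_{\rm sep}}{\kappa^*}\ge\frac{1+3\eta}{4\eta}.$$

Next take $H(W_1)=1$ and $C_1=C_2=C_3$. Then $\kappa^*=(1+\eta)/C_1$, so
$$\frac{\kappa_{\rm sep}}{\kappa^*}\ge\frac{3+\eta}{2+2\eta}.$$

Letting $\eta\to0$ proves both claims. ∎
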